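\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZT}{\mathbb{Z}_2}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Msp}{\mathcal{M}^{\mathrm{sp}}}
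\newcommand{\red}{\rightsquigarrow}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\title{Spin structures on perfect complexes via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhn defined spin structures on oriented quadratic complexes over algebraic stacks, away from characteristic two, and proved that they can be computed on any self-dual representative and form a $\ZT$-gerbe. We give a short elementary proof. Reflections show that the category of representatives is simply connected. The remaining obstruction is a sign, which can be read off at geometric points, where there is a canonical representative. We also recover the lift of the Oh--Thomas class in DT4 theory to a sheaf.
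\end{abstract}

Fix an algebraic stack $\cM$ over $\mathbb{Z}[1/2]$.

\begin{definition}
A perfect complex $\bE$ on $\cM$ is \emph{quadratic} if it comes with a symmetric isomorphism $\theta=\theta^\vee:\bE\to\bE^\vee$ in the derived category. It is \emph{oriented} if it also comes with a trivialization of $\det\bE$ whose square is $\det\theta$.
\end{definition}

Over an affine scheme, such an $\bE$ is represented by a complex of vector bundles $E$ that is its own dual. Kuhn \cite{Kuh} defines a spin structure on $E$ as a $\Spin^c$-structure on the middle term $E^0$, with determinant line prescribed by the terms of positive degree. A spin structure on $\bE$ is then a coherent choice of spin structures on all representatives. The difficulty lies in the following

\begin{question}\label{q}
Why does a spin structure on one representative extend, essentially uniquely, to a coherent choice on all of them?
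\end{question}

We answer this using only linear algebra.

\tableofcontents

\section{Introduction}

\subsection{Main Results}

Write $\bS(E)$ for the groupoid of spin structures on a representative $E$. Over an affine scheme, $\bS^{\Aff}(\bE)$ is the groupoid of choices that are coherent under isotropic reduction (Definition \ref{def:aff}). Over any $\cM$, the groupoid $\bS(\bE)$ of \emph{spin structures on $\bE$} consists of the choices that are also coherent under pullback (Definition \ref{def:spin}). Let $\Msp$ be the fibered category of schemes $t:T\to\cM$ equipped with a spin structure on $t^*\bE$. Our purpose is to reprove the main theorem of \cite[\S\S 3.3, 4.1, 4.2]{Kuh}.

\begin{theorem}\label{thm:main}
Let $\bE$ be an oriented quadratic complex on $\cM$.
\begin{enumerate}[label=\roman*)]
\item If $\cM$ is an affine scheme, then $\bE$ has a self-dual representative. For any such representative $E$, the evaluation functor $\bS^{\Aff}(\bE)\to\bS(E)$ is an equivalence.
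\item If $\cM$ is arbitrary and $E$ is a self-dual representative of $\bE$ on $\cM$, the evaluation functor $\bS(\bE)\to\bS(E)$ is an equivalence.
\item In all cases, $\Msp$ is an algebraic stack and a $\ZT$-gerbe over $\cM$, and its groupoid of sections is $\bS(\bE)$.
\end{enumerate}
\end{theorem}

So a spin structure exists exactly when the class of this gerbe in $H^2(\cM,\ZT)$ vanishes, and the isomorphism classes then form a torsor under $H^1(\cM,\ZT)$. As in the body of \cite{Kuh}, we form the auxiliary groupoid $\bS^{\Aff}$ over affine schemes. Footnotes there also allow quasi-projective schemes; we treat spin structures on those directly by part ii).

\paragraph{The DT4 virtual structure sheaf.}
The same method gives the application \cite[Theorem 1.1]{Kuh}.

\begin{theorem}\label{thm:dt4}
Let $\cM$ be locally Noetherian, with an oriented DT4 obstruction theory $\bE[1]\to L_\cM$ of even rank. A spin structure $\sigma$ on $\bE$ functorially determines a $\ZT$-graded coherent sheaf $\cO^\vir_\sigma$, on which the automorphism $-1$ of $\sigma$ acts by $-1$. If $\cM$ is a quasi-projective scheme over $\bC$, the class of $\cO^\vir_\sigma$ in $K_0(\cM)[1/2]$ is the Oh--Thomas class $\widehat\cO^\vir_\cM$.
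\end{theorem}

In odd rank the Oh--Thomas class is zero by convention, so there is nothing to lift.

\paragraph{Earlier work.}
The definitions and both theorems are due to Kuhn. Self-dual representatives and their comparison by isotropic reduction appear in Oh--Thomas \cite[\S 4]{OT}. At the level of cohomology, Stiefel--Whitney classes of symmetric complexes were constructed earlier by Saito \cite[\S 6]{Sai}.

The proof in \cite{Kuh} enriches the category $\cR$ of representatives simplicially, using families over affine spaces. It shows that the homotopy coherent nerve of a Kan replacement is contractible, and extends the spin functor to this nerve using the $\mathbb{A}^1$-invariance of \'etale cohomology. It also uses a separate result, that $\cR$ is simply connected \cite[\S 2.3]{Kuh}. We give a new proof of that result and show that it makes all the other steps unnecessary. Later papers \cite{CO,Liu} quote Kuhn's construction, and we know of no other proof.

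Two of our devices are classical. The reflection is the one behind Witt's cancellation theorem \cite{Wit}, and comparing a complex with its cohomology at each point is familiar from the theory of determinants \cite{KM}. The sheaf in \S\ref{sec:dt4} is the one of \cite{Kuh} and Kool--Rennemo \cite{KR}, built from the complex of Polishchuk--Vaintrob \cite{PV}. Like \cite{Kuh}, we identify its class using a theorem of Oh--Sreedhar about a single quadratic bundle (Theorem \ref{thm:OS}). No result of \cite{Kuh} is assumed.

\subsection{Sketch of the proof}

\paragraph{Reflections.}
We first replace isotropic reductions by isometric embeddings of complexes. These behave like unit vectors. If two embeddings have inner product $1$, then a reflection exchanges them and fixes their midpoint, which is again an embedding. So they become equal once all embeddings are inverted. After adding an acyclic summand, any two parallel embeddings are joined by three such steps. It follows that $\cR$ is simply connected.

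\paragraph{Geometric points.}
Simple connectivity gives the uniqueness in Question \ref{q}, and gives existence up to a $2$-cocycle of signs. Signs can be tested at geometric points. There the cohomology of $\bE$ is itself a representative, and it trivializes the cocycle.

\subsection{Notation and Conventions}

A \emph{complex} $A$ is a bounded complex of vector bundles. Its dual has terms $(A^{-i})^\vee$ and differential $d^\vee$, with no signs. We write $A_+$ and $A_{\geq0}$ for the subcomplexes of terms in degrees $\geq1$ and $\geq0$. Over an affine scheme, acyclic complexes are contractible and morphisms in the derived category are homotopy classes of chain maps.

Determinants are graded line bundles \cite{KM}. A quasi-isomorphism has a determinant, compatibly with composition, short exact sequences and base change. Over a field, it depends only on the induced map on cohomology.

We write $\ZT=\{\pm1\}$. A morphism of $\ZT$-gerbes is required to commute with $-1$, and is then automatically an equivalence. We suppress the canonical isomorphisms between iterated pullbacks, and take all categories to be small.

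For a category $\mathcal{C}$, let $\Pi\mathcal{C}$ be the groupoid obtained by inverting all arrows, and let $[j]$ be the image of an arrow $j$. We call $\mathcal{C}$ \emph{simply connected} if it is non-empty and $\Pi\mathcal{C}$ has exactly one arrow from any object to any other. In that case, a functor on $\mathcal{C}$ that inverts all arrows has canonically isomorphic values.

\section{The category of self-dual representatives}\label{sec:rep}

In this section $(\bE,\theta)$ is a quadratic complex on an affine scheme $X$.

\subsection{Representatives and embeddings}

A \emph{self-dual complex} is a complex $E$ with an isomorphism of complexes $\theta_E=\theta_E^\vee:E\to E^\vee$. It is a \emph{(self-dual) representative} of $\bE$ if it comes with an isomorphism $\alpha_E:E\to\bE$ in the derived category such that $\alpha_E^\vee\theta\alpha_E=\theta_E$ there. These notions make sense over any base. A chain map $f:F\to E$ of self-dual complexes has an adjoint $f^*=\theta_F^{-1}f^\vee\theta_E$, with $(fg)^*=g^*f^*$ and $f^{**}=f$.

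\begin{lemma}[cf.\ {\cite[Proposition 4.1]{OT}}]\label{lem:exist}
$\bE$ has a representative.
\end{lemma}

\begin{proof}
Represent $\theta$ by a chain map $b:A\to A^\vee$. After averaging, $b=b^\vee$. Choose an acyclic complex $C$ in degrees $\leq0$ and a chain map $p:C\to A^\vee$ that is surjective in negative degrees. Replace $A$ by $A\oplus C$ and $b$ by $\left(\begin{smallmatrix}b&p\\p^\vee&0\end{smallmatrix}\right)$.

Now $b$ is surjective in negative degrees, hence a subbundle inclusion in positive degrees. So $\ker b$ lies in degrees $\leq0$ and $\coker b$ in degrees $\geq0$. As $b$ is a quasi-isomorphism, $h^i(\coker b)\cong h^{i+2}(\ker b)$, so both are acyclic. The terms of $\coker b$ in positive degrees are vector bundles, and therefore so is the term in degree $0$. Thus $A/\ker b$ is a complex of vector bundles, quasi-isomorphic to $A$, on which $b$ is non-degenerate.
\end{proof}

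\begin{definition}
An \emph{embedding} of representatives is a chain map $j:F\to E$ with $j^*j=1$ and $\alpha_Ej=\alpha_F$. Let $\cI$ be the category of representatives and embeddings.
\end{definition}

If $N$ is an acyclic self-dual complex, the orthogonal sum $F\oplus N$ is a representative and the inclusion $\iota_F:F\to F\oplus N$ is an embedding. Every embedding $j$ has this form, with $N=\ker j^*$.

\begin{lemma}\label{lem:factor}
Let $u$ be a null-homotopic endomorphism of a self-dual complex $F$. There are an acyclic self-dual complex $N$ and chain maps $y_0,y_1:F\to N$ such that
\[y_0^*y_0=y_1^*y_1=0,\qquad y_1^*y_0=u,\]
and $y_0$ is a subbundle inclusion in each degree.
\end{lemma}

\begin{proof}
A null-homotopy factors $u$ as $F\xrightarrow{i}C\xrightarrow{p}F$, where $i$ is the inclusion into the cone of $\id_F$. Take $N=C\oplus C^\vee$ with the hyperbolic form, $y_0=(i,0)$ and $y_1=(0,p^\vee\theta_F)$.
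\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
If two embeddings $j_0,j_1:F\to E$ satisfy $j_1^*j_0=1$, then $[j_0]=[j_1]$ in $\Pi\cI$.
\end{lemma}

\begin{proof}
Taking adjoints gives $j_0^*j_1=1$. So $w=(j_0+j_1)/2$ is an embedding, and $w^*j_0=1$. Put $\rho=2ww^*-1$. Then
\[\rho^*\rho=1,\qquad \rho w=w,\qquad \rho j_0=2w-j_0=j_1.\]
Since $w$ is a quasi-isomorphism, the second equation gives $\alpha_E\rho=\alpha_E$, so $\rho$ is an embedding. The same equation gives $[\rho]=\id$, and the third then gives $[j_0]=[j_1]$.
\end{proof}

\begin{proposition}\label{prop:I}
The category $\cI$ is simply connected.
\end{proposition}

\begin{proof}
It is non-empty by Lemma \ref{lem:exist}.

\emph{Any two representatives $F,E$ embed in a third.} Choose a chain map $f:F\to E$ with $\alpha_Ef=\alpha_F$. Then $u=1-f^*f$ is self-adjoint and null-homotopic. Lemma \ref{lem:factor} gives $g=y_0+\frac12y_1$ with $g^*g=\frac12(u+u^*)=u$. So $(f,g):F\to E\oplus N$ is an embedding, as is $\iota_E$.

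\emph{Any two embeddings $j_0,j_1:F\to E$ are equal in $\Pi\cI$.} They are homotopic, so Lemma \ref{lem:factor} applies to $u=1-j_1^*j_0=j_1^*(j_1-j_0)$. The four maps
\[(j_0,0),\quad(j_0,y_0),\quad(j_1,y_1),\quad(j_1,0)\ :\ F\to E\oplus N\]
are embeddings, and each consecutive pair satisfies the hypothesis of Lemma \ref{lem:reflect}. Hence $[\iota_Ej_0]=[\iota_Ej_1]$, and so $[j_0]=[j_1]$.

Now for any $F,E$ choose embeddings $j:F\to G$ and $j':E\to G$, and put $\gamma_{E,F}=[j']^{-1}[j]$. By the second step this depends at most on $G$. It is unchanged when $G$ is embedded in a larger representative, so by the first step it does not depend on $G$. Embedding three objects in one $G$ shows that $\gamma_{E',E}\gamma_{E,F}=\gamma_{E',F}$. Taking $G=E$ shows that $[j]=\gamma_{E,F}$ for every embedding $j:F\to E$. So every arrow of $\Pi\cI$ from $F$ to $E$ equals $\gamma_{E,F}$.
\end{proof}

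\subsection{Isotropic Reductions}

\begin{definition}\label{def:red}
An \emph{isotropic reduction} $\xi:F\red E$ between representatives is a diagram of quasi-isomorphisms $F\xleftarrow{f}A\xrightarrow{e}E$ with $\alpha_Ff=\alpha_Ee$, taken up to isomorphism of $A$, such that:
\begin{enumerate}[label=\roman*)]
\item $f$ is bijective in degrees $\geq1$ and $e$ is bijective in degrees $\leq-1$;
\item $e^0$ is a subbundle inclusion;
\item $f^\vee\theta_Ff=e^\vee\theta_Ee$.
\end{enumerate}
\end{definition}

By i), the map $e_{\geq0}:A_{\geq0}\to E_{\geq0}$ is also a quasi-isomorphism.

\begin{lemma}\label{lem:middle}
The subbundle $K=(eA^0)^\perp\subset E^0$ is isotropic, and $f^0$ induces an isometry $K^\perp/K\to F^0$.
\end{lemma}

\begin{proof}
Comparing the Euler characteristics of $F$, $A$ and $E$ by i) gives $2\rk A^0=\rk F^0+\rk E^0$. By ii) and iii), $A^0$ is an isotropic subbundle of $F^0\oplus E^0$ with the form $-\theta_F\oplus\theta_E$. It has half the rank, so it equals its own orthogonal. Thus $v\in K$ if and only if $(0,v)\in A^0$. That is, $K=e(\ker f^0)\subset K^\perp$. This also holds on every fiber, so $f^0$ is surjective by a count of ranks.
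\end{proof}

The composite of $G\leftarrow A\to F$ and $F\leftarrow A'\to E$ is $G\leftarrow A\times_FA'\to E$. In each degree one of the two maps to $F$ is surjective. So the fiber product is a complex of vector bundles, its projections are quasi-isomorphisms, and it inherits i)--iii). We obtain the \emph{category $\cR$ of representatives and isotropic reductions}.

\begin{remark}
This is the category of \cite[\S 2.2]{Kuh}. There ii) is imposed on $(e^1,d):A^1\to E^1\oplus A^2$ instead. The cone of $e_{\geq0}$ is exact on fibers, which identifies the fiberwise kernels of the two maps. The composite defined there maps to the fiber product by a quasi-isomorphism that is bijective outside degree $0$, hence by an isomorphism.
\end{remark}

For an acyclic self-dual complex $N$, put $\tau N=[\cdots\to N^{-2}\to N^{-1}\to dN^{-1}]\subset N$. This is an acyclic complex of subbundles. The form vanishes on it, because $\langle dx,dy\rangle=\langle d^2x,y\rangle=0$. So an embedding $j:F\to E=F\oplus N$ gives a reduction
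\[\xi_j=(F\leftarrow F\oplus\tau N\to F\oplus N).\]
Since $\tau$ is additive, $j\mapsto\xi_j$ is a functor $\cI\to\cR$.

\begin{lemma}\label{lem:full}
Every isotropic reduction is, in $\Pi\cR$, a composite of arrows $[\xi_j]$ and their inverses.
\end{lemma}

\begin{proof}
Let $\xi=(F\xleftarrow{f}A\xrightarrow{e}E)$. Suppose first that $f$ is surjective. Its kernel is contractible, so $f$ has a section $s$, and $j=es$ is an embedding by iii). Write $E=F\oplus N$ accordingly. Again by iii), $e$ maps $\ker f$ into $N$. This map is bijective in negative degrees and injective in degree $0$. As $\ker f$ is acyclic and lies in degrees $\leq0$, its image is $\tau N$. Hence $\xi=\xi_j$.

In general, take $y_0:F\to N$ as in Lemma \ref{lem:factor} with $u=0$. Then $v=(1,y_0):F\to F\oplus N$ is an embedding. Adding $N$ to all three terms of $\xi$ gives a reduction $\xi':F\oplus N\red E\oplus N$ with $\xi'\circ\xi_{\iota_F}=\xi_{\iota_E}\circ\xi$. In negative degrees, the left leg of $\xi'\circ\xi_v$ is $(f,y_0^*):A\oplus N\to F$, which is surjective because $y_0^*$ is. In the other degrees, the left leg of any reduction is surjective. So $\xi'\circ\xi_v=\xi_j$ for some $j$, and
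\[[\xi]=[\xi_{\iota_E}]^{-1}[\xi_j][\xi_v]^{-1}[\xi_{\iota_F}].\qedhere\]
\end{proof}

\begin{theorem}\label{thm:R}
The category $\cR$ is simply connected.
\end{theorem}

\begin{proof}
The functor $\Pi\cI\to\Pi\cR$ is the identity on objects, and it is full by Lemma \ref{lem:full}. Apply Proposition \ref{prop:I}.
\end{proof}

\section{The spin functor}

We keep the setting of \S\ref{sec:rep} and assume that $\bE$ is oriented.

\subsection{Construction of the functor}

We recall the definitions from \cite[\S 3.1]{Kuh}. The routine checks that they make sense are in Appendix \ref{app}.

Let $\cP$ be the category of pairs $(V,L)$ of an oriented quadratic bundle and a line bundle on $X$. A morphism $(V',L')\to(V,L)$ consists of an isotropic subbundle $K\subset V$, an oriented isometry $V'\cong K^\perp/K$, and an isomorphism $\varphi:\det(V/K^\perp)\otimes L'\to L$. One composes by taking the preimage of the second isotropic subbundle in $K^\perp$ and composing the maps $\varphi$.

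Let $\bS(V,L)$ be the groupoid of $\Spin^c$-structures on $V$ with determinant line $L$. Theorem \ref{thm:main} uses only two of its properties, proved in \S\ref{app:spinors}:
\begin{enumerate}[label=(S\arabic*)]
\item $\bS(V,L)$ is the groupoid of sections of a $\ZT$-gerbe on $X$, whose formation commutes with base change.
\item A morphism $p:(V',L')\to(V,L)$ induces a morphism of these gerbes, and so an equivalence $p^*:\bS(V,L)\to\bS(V',L')$. This is pseudo-functorial in $p$ and commutes with base change.
\end{enumerate}

\begin{construction}\label{con:P}
For a representative $E$, put $L_E=(\det E_+)^{-1}$ and $\bP(E)=(E^0,L_E)$, where $E^0$ has the orientation induced by that of $\bE$. For a reduction $\xi=(F\leftarrow A\to E)$, Lemma \ref{lem:middle} gives $K$ and the isometry. The determinant of $e_{\geq0}$ is an isomorphism
\[\det F_+\otimes\det A^0\to\det E_+\otimes\det E^0.\]
Cancelling $\det A^0=\det K^\perp$ gives $\varphi:\det(E^0/K^\perp)\otimes L_F\to L_E$. These data define a functor $\bP:\cR\to\cP$ that commutes with base change (\S\ref{app:signs}).
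\end{construction}

The \emph{spin functor} is $E\mapsto\bS(E):=\bS(\bP(E))$, $\xi\mapsto\xi^*:=\bP(\xi)^*$. By a \emph{section} of a contravariant pseudo-functor we mean a section of the associated fibered category. For the spin functor, this is a family of objects $s_F\in\bS(F)$ together with isomorphisms $s_\xi:s_F\to\xi^*s_G$, for all $\xi:F\red G$, that are compatible with composition.

\begin{definition}\label{def:aff}
$\bS^{\Aff}(\bE)$ is the groupoid of sections of the spin functor over $\cR$.
\end{definition}

\subsection{Structure of the spin functor}

\begin{lemma}\label{lem:ff}
Let $s,t$ be sections of any pseudo-functor from $\cR^{\mathrm{op}}$ to groupoids and equivalences, and let $E\in\cR$. Every isomorphism $s_E\to t_E$ extends uniquely to an isomorphism $s\to t$.
\end{lemma}

\begin{proof}
The sets $\operatorname{Isom}(s_F,t_F)$ form a functor on $\cR^{\mathrm{op}}$ that takes all arrows to bijections, and an isomorphism $s\to t$ is a compatible family of their elements. Apply Theorem \ref{thm:R}.
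\end{proof}

\begin{lemma}\label{lem:field}
If $X$ is the spectrum of an algebraically closed field, the spin functor has a section.
\end{lemma}

\begin{proof}
The cohomology $H$ of $\bE$, with zero differential, is a representative. For any representative $E$, choose a chain map $j:H\to E$ with $\alpha_Ej=\alpha_H$. Then $j^*j$ is homotopic to $1$, hence equal to $1$. So there is a reduction $H\red E$.

We claim that all reductions $H\xleftarrow{f}A\xrightarrow{e}E$ have the same image $p_E:\bP(H)\to\bP(E)$. Since $f$ is injective in positive degrees, $A_{\geq0}$ has zero differential. So $e$ identifies it with the cohomology of $E_{\geq0}$. In particular, $K^\perp=\ker(E^0\to E^1)$. Under this identification $f$ is the map induced by $\alpha_E$, and $e_{\geq0}$ induces the identity on cohomology. This determines $K$, the isometry and $\varphi$, and proves the claim.

It follows that $\bP(\xi)\circ p_F=p_G$ for every $\xi:F\red G$. Fix $\sigma\in\bS(H)$, which is possible by (S1). For each $F$, choose $t_F\in\bS(F)$ and an isomorphism $p_F^*t_F\cong\sigma$. Let $t_\xi:t_F\to\xi^*t_G$ be the unique isomorphism that $p_F^*$ takes to
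\[p_F^*t_F\cong\sigma\cong p_G^*t_G\cong p_F^*\xi^*t_G.\]
By uniqueness, the $t_\xi$ are compatible with composition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
Representatives exist by Lemma \ref{lem:exist}, and evaluation is fully faithful by Lemma \ref{lem:ff}. It remains to extend a given $\sigma\in\bS(E)$ to a section.

The sets of isomorphism classes $\pi_0\bS(F)$ form a functor on $\cR^{\mathrm{op}}$ that takes all arrows to bijections. By Theorem \ref{thm:R}, the class of $\sigma$ extends to a compatible family. So we can choose objects $s_F\in\bS(F)$ with $s_E=\sigma$, and some isomorphism $s_\xi:s_F\to\xi^*s_G$ for each $\xi:F\red G$. By (S1) and (S2), their failure to respect composition is measured by elements of $\Gamma=H^0(X,\ZT)$:
\[\xi^*(s_\zeta)\circ s_\xi=c(\zeta,\xi)\,s_{\zeta\xi},\qquad c(\zeta,\xi)\in\Gamma.\]

Let $x$ be a geometric point of $X$, and let $t$ be a section for $x^*\bE$ as in Lemma \ref{lem:field}. All objects of a $\ZT$-gerbe over $x$ are isomorphic, so we may choose identifications $x^*s_F\cong t_{x^*F}$. Then $x^*s_\xi=b_x(\xi)\,t_{x^*\xi}$ for some signs $b_x(\xi)$. Since $t$ is a section,
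\[c(\zeta,\xi)(x)=b_x(\zeta)\,b_x(\xi)\,b_x(\zeta\xi).\]
Choose one such $x$ over each point of $X$. The restriction map $\Gamma\to\prod_x\ZT$ is an injection of $\mathbb{F}_2$-vector spaces, so it has a linear retraction $r$. (If $X$ is connected, $r$ can be the projection to any one factor.) Put $b(\xi)=r\big((b_x(\xi))_x\big)\in\Gamma$. Then $c(\zeta,\xi)=b(\zeta)b(\xi)b(\zeta\xi)$. So the isomorphisms $b(\xi)s_\xi$ are compatible with composition, and they define the required section.
\end{proof}

\section{Spin Structures on Quadratic Complexes}

Let $\bE$ be an oriented quadratic complex on the algebraic stack $\cM$. For an affine scheme $U\to\cM$, write $\cR_U$ for the category of representatives of $\bE_U$. Let $\underline\cR$ be the category of pairs $(U\to\cM,\ F\in\cR_U)$. A morphism $(U',F')\to(U,F)$ is a map $a:U'\to U$ over $\cM$ together with a reduction $\xi:F'\red a^*F$. It induces a functor $\xi^*a^*:\bS(F)\to\bS(F')$.

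\begin{definition}[{\cite[\S 4.1]{Kuh}}]\label{def:spin}
A \emph{spin structure on $\bE$} is a section of $(U,F)\mapsto\bS(F)$ over $\underline\cR$. These form a groupoid $\bS(\bE)$.
\end{definition}

Explicitly, a spin structure consists of sections $s^U\in\bS^{\Aff}(\bE_U)$ and, for each $a:U'\to U$, an isomorphism
\[s^a:s^{U'}\circ a^*\to a^*\circ s^U\]
between sections of $F\mapsto\bS(a^*F)$ over $\cR_U$. The $s^a$ must satisfy the cocycle condition. If $E$ is a representative on all of $\cM$, the values of $s$ at the pullbacks $E_U$ form an object of $\bS(E)$. This is the evaluation functor.

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
Let $\sigma\in\bS(E)$. By part i), each $\sigma_U$ extends to a section $s^U$. By Lemma \ref{lem:ff}, the isomorphism $\sigma_{U'}\cong a^*\sigma_U$ extends uniquely to an isomorphism $s^a$. The cocycle condition is an equality of maps between sections over $\cR_U$. It holds at $E_U$, so it holds everywhere by the same lemma. Thus evaluation is essentially surjective.

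Likewise, an isomorphism between the values at $E$ of two spin structures $s,t$ extends uniquely over each $\cR_U$. The extensions commute with $s^a$ and $t^a$, because they do so at $E_U$. Thus evaluation is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} iii)]
By definition, a spin structure on $\cM$ is the same as a compatible system of spin structures on the schemes over $\cM$, that is, a section of $\Msp$.

Next we check descent. Let $\mathfrak{U}$ be an fppf covering sieve on a scheme $T\to\cM$. A descent datum for $\mathfrak{U}$ is a section $s$ defined on those pairs $(U\to T,F)$ for which $U\to T$ lies in $\mathfrak{U}$. Let $(U\to T,F)$ be any pair. The values of $s$ at $(U',F_{U'})$, for the affine $U'\to U$ that lie in $\mathfrak{U}$, form a descent datum for the gerbe of $\bP(F)$. They therefore glue to an object of $\bS(F)$, uniquely up to unique isomorphism. The isomorphisms attached to arrows of $\underline\cR$, and the morphisms between sections, glue in the same way. So $\Msp$ is a stack.

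The group $\ZT$ acts on every spin structure by acting on all of its values. Over any affine $U\to\cM$ there is a representative $E$. By part ii), evaluation identifies $\Msp\times_\cM U$ with the gerbe of $\bP(E)$, compatibly with this action. So $\Msp$ is a $\ZT$-gerbe over $\cM$. Being smooth-locally of the form $U\times B\ZT$, it is algebraic.
\end{proof}

\section{Application to DT4 theory}\label{sec:dt4}

We now work under the hypotheses of Theorem \ref{thm:dt4}.

\subsection{The isotropic cone}

The obstruction theory embeds the intrinsic normal cone of $\cM$ as a closed substack of the total space of $\bE^\vee\cong\bE$; see \cite[Theorem 4.5]{BF}, and \cite{AP} for Artin stacks. For a representative $E$ on $U\to\cM$, the scheme $\ker(E^0\to E^1)$ maps to this total space. Let $\fC_E\subset E^0$ be the preimage of the intrinsic normal cone. The DT4 condition says that the quadratic form vanishes on $\fC_E$.

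The cones $\fC_E$ commute with base change in $U$. Whether a point lies in $\fC_E$ depends only on its class in the degree $0$ cohomology of $\bE$. So for an embedding $F\to E=F\oplus N$ we have
\begin{equation}\label{eq:cone}
\fC_E=\fC_F\times_UK,\qquad K=dN^{-1}.
\end{equation}

\subsection{Construction of a virtual structure sheaf}

Let $U\to\cM$ be a smooth affine chart and $E$ a representative on $U$. The spin structure $\sigma$ provides a spinor bundle $\sS_E$ for $E^0$ (\S\ref{app:spinors}), which is $\ZT$-graded by the volume element. Let $s$ be the tautological section of $E^0$ on $\fC_E$. Clifford multiplication by $s$ is odd and has square zero. It therefore makes
\[D(E)=\sS_E\otimes_{\cO_U}\cO_{\fC_E}\]
a $2$-periodic complex. Let $h(E)$ be its cohomology. For $v\in E^0$, the function $2\langle v,s\rangle=vs+sv$ acts null-homotopically. So $h(E)$ is a $\ZT$-graded coherent sheaf on the zero section $U$.

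For an embedding $F\to E$, the spin structure identifies $\sS_F$ with the annihilator $\sS_E^K$ of $K$ in $\sS_E$. Combining this inclusion with pullback of functions along $\fC_E\to\fC_F$ gives a map $D(F)\to D(E)$. It is a chain map by \eqref{eq:cone}, since $K$ kills $\sS_E^K$, and it is compatible with composition of embeddings.

By \eqref{eq:cone} and \eqref{eq:spinor}, $D(E)$ is locally the tensor product of $D(F)$ with the Koszul complex $\Ext K^\vee\otimes\Sym K^\vee$. The latter is the direct sum of $\cO_U$ and a contractible complex. So $h(F)\to h(E)$ is an isomorphism.

By Proposition \ref{prop:I}, all the sheaves $h(E)$ on $U$ are therefore canonically isomorphic. The construction commutes with flat base change, so these sheaves descend to a $\ZT$-graded coherent sheaf $\cO^\vir_\sigma$ on $\cM$. It is functorial in $\sigma$, and $-1$ acts on it by $-1$. This proves the first assertion of Theorem \ref{thm:dt4}. Applied to the universal spin structure, it also gives a canonical twisted sheaf on $\Msp$.

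\subsection{Comparison with the Oh--Thomas class}

A line bundle $L$ on a quasi-projective $\bC$-scheme $Y$ has a unique square root $\sqrt L\in K^0(Y)[1/2]$ of the form $1+{}$nilpotent. For an isotropic section $s$ of an oriented quadratic bundle $V$ of even rank, Oh--Thomas define an operator $\sqrt{\mathfrak{e}}(V,s):K_0(Y)\to K_0(Z(s))[1/2]$ that commutes with flat pullback \cite[\S\S 5.1--5.2]{OT}. We match orientation conventions so that a maximal isotropic subbundle $\Lambda$ is \emph{positive} when its annihilator in a spinor bundle is even. The following is \cite[Theorem 3.5]{OS} combined with the definition of $\sqrt{\mathfrak{e}}$; for this form see \cite[\S 8]{KORT} and \cite[\S 5]{CTZ}.

\begin{theorem}[Oh--Sreedhar]\label{thm:OS}
Let $V=\Lambda\oplus\Lambda^\vee$ be hyperbolic with $\Lambda$ positive. Let $h^\pm$ be the even and odd cohomology of $\Ext\Lambda^\vee$ under Clifford multiplication by $s$. Then
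\[\sqrt{\mathfrak{e}}(V,s)[\cO_Y]=\sqrt{\det\Lambda}\cdot\big([h^+]-[h^-]\big).\]
\end{theorem}

\begin{proof}[End of the proof of Theorem \ref{thm:dt4}]
Let $\cM$ be quasi-projective over $\bC$. Choose a global representative $E=[E^{-1}\to E^0\to E^1]$ \cite[Proposition 4.1]{OT}, with $E^0$ of positive rank. Then $L_E=\det E^1$ and $\cO^\vir_\sigma=h(E)$. By \cite[Definition 5.9]{OT},
\[\widehat\cO^\vir_\cM=\sqrt{\det E^1}\cdot\sqrt{\mathfrak{e}}(E^0,s)[\cO_{\fC_E}].\]

Pull back to the bundle of positive maximal isotropic subspaces $\Lambda\subset E^0$, and then to the affine bundle of their isotropic complements. Both pullbacks are injective on $K_0[1/2]$: the first is split by pushforward, and the second is bijective by homotopy invariance. Both classes commute with flat pullback, so we may assume that $E^0=\Lambda\oplus\Lambda^\vee$.

By Lemma \ref{lem:spinor} and \eqref{eq:spinor}, we have $\sS_E=\Ext\Lambda^\vee\otimes R$, where $R=\sS_E^\Lambda$ is an even line bundle with $R^{\otimes2}\cong\det E^1\otimes\det\Lambda$. Hence $[R]=\sqrt{\det E^1}\sqrt{\det\Lambda}$. Theorem \ref{thm:OS} for $Y=\fC_E$ now gives
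\[[\cO^\vir_\sigma]=[R]\cdot\big([h^+]-[h^-]\big)=\widehat\cO^\vir_\cM.\qedhere\]
\end{proof}

\appendix

\section{Spinors, determinants and orientations}\label{app}

Here we check that the spin functor is well defined. The material is standard, and other consistent choices of sign would not affect the proof of Theorem \ref{thm:main}.

\subsection{Spinor bundles}\label{app:spinors}

Let $V$ be an oriented quadratic bundle of rank $n$. We use the following facts about its Clifford algebra $\Cl(V)$, in which $v^2=\langle v,v\rangle$; see \cite[Chapter IV]{Knu}. It has an anti-involution with $\bar v=-v$. The orientation is a \emph{volume element} $\omega\in\det V\subset\Cl(V)$, with $\omega^2=1$ and $\omega v=(-1)^{n-1}v\omega$. Let $B(V)$ be $\Cl(V)$ if $n$ is even and its even part if $n$ is odd. Then $B(V)$ is an Azumaya algebra of degree $2^{\lfloor n/2\rfloor}$.

A \emph{spinor bundle} is a $\Cl(V)$-module $\sS$, locally free of rank $2^{\lfloor n/2\rfloor}$, on which $\omega=1$ if $n$ is odd. Then $B(V)=\End(\sS)$. By Morita theory, spinor bundles exist \'etale locally and any two differ by a line bundle. Moreover,
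\[\Nm(\sS)=(\sS\otimes\sS)\big/\big(ax\otimes y-x\otimes\bar ay:\ a\in B(V)\big)\]
is a line bundle, and the pairing $\sS\otimes\sS\to\Nm(\sS)$ is perfect.

An object of $\bS(V,L)$ is a spinor bundle together with an isomorphism $\eta:\Nm(\sS)\to L$. This is the usual notion of $\Spin^c$-structure, since the automorphism group of the standard pair $(V,\sS)$ is the special Clifford group, acting on $\Nm(\sS)$ by the spinor norm. A scalar $\lambda$ acts on $\Nm(\sS)$ by $\lambda^2$, so these objects form a $\ZT$-gerbe. This is (S1).

\begin{lemma}\label{lem:spinor}
Let $K\subset V$ be isotropic of rank $k$, and put $V'=K^\perp/K$ and $Q=V/K^\perp$. The annihilator $\sS^K$ of $K$ is a spinor bundle for $V'$, on which the two volume elements agree. The formula
\[(v_1\wedge\cdots\wedge v_k)\otimes(x\otimes y)\mapsto x\otimes(v_1\omega)\cdots(v_k\omega)y\]
defines an isomorphism $\nu:\det Q\otimes\Nm(\sS^K)\to\Nm(\sS)$.
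\end{lemma}

\begin{proof}
Locally $V$ is the orthogonal sum of $V'$ and $K\oplus K^\vee$. Since $\Cl(K\oplus K^\vee)=\End(\Ext K^\vee)$, Clifford multiplication gives
\begin{equation}\label{eq:spinor}
\sS\cong\Ext K^\vee\otimes\sS^K.
\end{equation}
Here $K^\vee$ acts by wedge product, $K$ by twice the contraction, and $V'$ on the second factor with the Koszul sign. For dual bases $e_i$ of $K$ and $f_i$ of $K^\vee$, the induced orientation $\omega'$ of $V'$ is defined by $\omega=\omega'\prod_i(e_if_i-1)$. Each factor $e_if_i-1=1-f_ie_i$ is the identity on $\sS^K$. This proves the first assertion.

Filter $\sS$ by exterior degree. Then $K^\perp$ and $\omega$ preserve the filtration, $V$ raises it by at most one, and $K\sS$ is the part of degree $<k$. So $(v_1\omega)\cdots(v_k\omega)y$ defines an isomorphism $\det Q\otimes\sS^K\to\sS/K\sS$. It is $B(V')$-linear, since each $f_i\omega$ commutes with $B(V')$. The adjoint of $v\in V$ for the pairing on $\sS$ is $\pm v$, so $\sS^K$ pairs perfectly with $\sS/K\sS$. Therefore $\nu$ is well defined and surjective. As a surjection of line bundles, it is an isomorphism.
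\end{proof}

For a morphism $p$ of $\cP$, put $p^*(\sS,\eta)=(\sS^K,\eta')$, where $\varphi\circ(1\otimes\eta')=\eta\circ\nu$. This commutes with $-1$ and with base change. For isotropic $K\subset J$ we have $(\sS^K)^{J/K}=\sS^J$, and the formulas for $\nu$ concatenate. This proves (S2).

\subsection{The functor to pairs}\label{app:signs}

\paragraph{Composition.}
Consider reductions $G\leftarrow A\xrightarrow{e}F$ and $F\leftarrow A'\xrightarrow{e'}E$, with isotropic subbundles $K\subset F^0$ and $K'\subset E^0$. Put $A''=A\times_FA'$. In degree $0$, $A''$ is the preimage of $K^\perp$ in $K'^\perp$. So the isotropic subbundles and the isometries compose as in $\cP$.

The map $A''_{\geq0}\to A'_{\geq0}$ is the pullback of $e_{\geq0}$ along the surjection $A'_{\geq0}\to F_{\geq0}$, whose kernel is $K'$. Its determinant is therefore $\det(e_{\geq0})\otimes\id_{\det K'}$. Composing with $\det(e'_{\geq0})$ shows that the maps $\varphi$ also compose as in $\cP$.

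\paragraph{Orientations.}
Forgetting its differential, a representative $E$ is the orthogonal sum of $E^0$ and the hyperbolic bundles $E^i\oplus E^{-i}$ for $i\geq1$. Trivialize the determinant of the $i$-th of these by $\delta_i^{\rk E^i}$ times its standard orientation, for signs $\delta_i$. This identifies $\det\bE$ with $\det E^0$, and orientations of $\bE$ with orientations of $E^0$.

Exactly one choice of signs makes the isometries of Lemma \ref{lem:middle} preserve orientations, and this is the choice we use. Indeed, the condition can be checked at geometric points, and by Lemma \ref{lem:full} on embeddings $F\to F\oplus N$. Everything is multiplicative in orthogonal sums, so we may take $F=0$. The subcomplex $\tau N$ is contractible and has an isotropic complement. So $N$ is an orthogonal sum of complexes $C\oplus C^\vee$, where $C=[\cO\xrightarrow{1}\cO]$ lies in degrees $i,i+1$ for some $i\geq0$. The condition for such a summand equates a universal sign with $\delta_1$ if $i=0$, and with $\delta_i\delta_{i+1}$ if $i\geq1$. These equations have a unique solution.

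\end{document}
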